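\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Sharp decay for a kinetic reaction model]
{A kinetic reaction model: sharp decay to equilibrium for unbounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the kinetic generation-recombination model of Neumann and Schmeiser, exponential decay is known for initial data lying between two equilibria. We remove both bounds. Every nonnegative integrable datum generates a unique global solution, which converges to equilibrium. On the three dimensional torus, the convergence is exponential for all data in the naturally weighted $L^p$-space if and only if $p\ge 3/2$, and then it holds with every rate below that of the linearized problem. For $1<p<3/2$ the optimal algebraic decay exponent is $6(p-1)/(3-2p)$. For data of finite entropy the optimal rate is $1/\ln t$.
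\end{abstract}

\maketitle

\section{Introduction}
\subsection{The model}
The subject of this work is the system
\begin{equation}\label{nonlin}
\begin{split}
&\partial_t f+v\cdot\nabla_xf=\chi_1(v)-\rho_g f \,,\\
&\partial_t g+v\cdot\nabla_xg=\chi_2(v)-\rho_f g\,,
\end{split}
\qquad\qquad \rho_h:=\int_{\R^3}h\ud v\,,
\end{equation}
for $t\ge0$, $x\in\T=\R^3/\Z^3$ and $v\in\R^3$. It was introduced by Neumann and Schmeiser \cite{NS} for two species which are generated in pairs and removed in pairs. We write $F=(f,g)$ and $\D=\partial_t+v\cdot\nabla_x$, and prescribe nonnegative initial data $F_0=(f_0,g_0)$. The velocity profiles satisfy
\begin{gather}
\chi_j>0\,,\qquad \int_{\R^3}\chi_j\ud v=1\,,\tag{A1}\label{A1}\\
\chi_j(v)\le C(1+|v|)^{-\kappa}\ \text{ for some }\kappa>3\,,\qquad |v|\chi_j\in L^1(\R^3)\,.\tag{A2}\label{A2}
\end{gather}
Neither symmetry nor a vanishing mean velocity is required. Condition \eqref{A2} holds for Gaussians and for every radially nonincreasing profile admitted in \cite{NS}. For the other profiles of \cite{NS}, see Remark \ref{rem}.

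We use the probability measures ${\rm d}\mu_j=\chi_j\ud x\ud v$ and the quotients $a=f/\chi_1$, $b=g/\chi_2$. For $1\le p\le\infty$, let $X_p$ be the space of pairs $F$ with $a\in L^p(\mu_1)$ and $b\in L^p(\mu_2)$. These spaces decrease with $p$. The Hilbert space of \cite{NS} is $X_2$, and $X_1$ is the unweighted $L^1$-space, whose norm is denoted by $\|F\|=\|f\|_{L^1}+\|g\|_{L^1}$. We say that $F$ has \emph{finite entropy} if $\int a\ln_+a\ud\mu_1+\int b\ln_+b\ud\mu_2<\infty$.

The mass difference $M(F)=\iint(f-g)\ud v\ud x$ is conserved. It selects the equilibrium
\[
F_\infty=(r\chi_1,\chi_2/r)\,,\qquad r-1/r=M(F_0)\,,\quad r>0\,,
\]
and our aim is to determine the decay of
\[
\delta(t):=\|F(t)-F_\infty\|\,.
\]
The perturbation $U=(\varphi,\psi)=F-F_\infty$ solves
\begin{equation}\label{pert}
\D\varphi=-\rho_g\varphi-r\chi_1\rho_\psi\,,\qquad \D\psi=-\rho_f\psi-r^{-1}\chi_2\rho_\varphi\,.
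\end{equation}
Replacing $\rho_g$ by $1/r$ and $\rho_f$ by $r$ gives the linearized problem, whose semigroup on $X_1$ is denoted by $e^{t\G}$. Its decay rate $\lambda_*$ is the supremum of all $\lambda$ such that, for some $C_\lambda$,
\begin{equation}\label{gap}
\|e^{t\G}H\|\le C_\lambda e^{-\lambda t}\|H\|\qquad\text{for all }t\ge0\text{ and }H\in X_1\text{ with }M(H)=0\,.
\end{equation}

In \cite{NS}, the hypocoercivity methods of \cite{DMS,MN} give exponential decay for data which are close to $F_\infty$ in $X_\infty$. Favre, Pirner and Schmeiser \cite{FPS} removed the smallness assumption: they prove exponential decay in $X_2$ whenever $a$ and $b$ are initially bounded from above and away from zero. To our knowledge this is the strongest earlier result. Discrete versions of the two theorems are given in \cite{BLR1,BLR2}. Pointwise bounds by equilibria are a common hypothesis in nonlinear hypocoercivity, see \cite{PT} and the discussion in \cite{CKS}.

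It is natural to ask whether finite mass, or finite entropy, is enough for exponential decay. The answer is negative, and the following table describes what happens instead.
\begin{center}
\smallskip
\begin{tabular}{l|l|l}
nonnegative data & decay of $\delta(t)$ & Theorems\\ \hline
$X_p$, $p\ge3/2$ & $e^{-\lambda t}$ for every $\lambda<\lambda_*$ & \ref{thm:exp}\\
$X_p$, $1<p<3/2$ & $t^{-\gamma}$ up to logarithms, $\gamma=\frac{6(p-1)}{3-2p}$ & \ref{thm:lower}, \ref{thm:upper}\\
finite entropy & $1/\ln t$ & \ref{thm:lower}, \ref{thm:upper}\\
$X_1$ & to zero, arbitrarily slowly & \ref{thm:conv}, \ref{thm:lower}
\end{tabular}
\smallskip
\end{center}
The threshold $3/2$ and the exponents $\lambda_*$ and $\gamma$ are optimal, and so are the last two lines. In the second line a power of $\ln t$ separates our upper and lower bounds, and we do not know whether it can be removed. The macroscopic limit of \cite{NS} is not considered here.

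Section \ref{sec:long} treats convergence and exponential decay. It starts from an $L^1$-contraction property, which is typical of order preserving conservative evolutions \cite{CT} and is known for reaction-diffusion systems \cite{CHKO}. We combine it with Doeblin's argument, used for linear kinetic equations in \cite{CCEY}, with the classical separation of uncollided particles \cite{Vid}, and with a version of the bush argument from the Kakeya problem \cite{Bou}.

Section \ref{sec:slow} treats the slow rates. Its main tools are a new entropy with bounded derivative, velocity averaging \cite{GLPS}, and a long time estimate for the X-ray transform. The latter is of the type of the kinetic Strichartz estimates \cite{CP}; for related estimates on tori see \cite{GL}. All the estimates we need are proved below.

\subsection{Existence of solutions}
By a solution we mean a nonnegative $F\in C([0,\infty),X_1)$ which satisfies
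\begin{equation}\label{mild}
f(t,x,v)=f_0(x-vt,v)\,e^{-\int_0^t\rho_g}+\chi_1(v)\int_0^te^{-\int_s^t\rho_g}\ud s
\end{equation}
and the analogous formula for $g$. The exponents are integrals along the characteristic $\tau\mapsto(\tau,x-v(t-\tau))$, and they are finite almost everywhere by Fubini's theorem. Thus \eqref{nonlin} holds as an ordinary differential equation on almost every characteristic. Integrating it shows that $\rho_f\rho_g\in L^1((0,t)\times\T)$. This justifies the conservation of $M$ and the chain rule for Lipschitz functions of $f$ and $g$.

Concentration will be measured by
\[
E_A(F):=\int(a-A)_+\ud\mu_1+\int(b-A)_+\ud\mu_2\,,\qquad A\ge1\,.
\]
Note that $\int_Sa\ud\mu_1\le A\mu_1(S)+E_A(F)$ for every set $S$, and likewise for $b$.

\begin{theorem}\label{thm:ex}
Let \eqref{A1} hold. For every nonnegative $F_0\in X_1$ there is a unique solution. For two solutions $F$ and $\tilde F$, the quantity
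\begin{equation}\label{contr}
\iint\big((f-\tilde f)_++(\tilde g-g)_+\big)\ud v\ud x
\end{equation}
is nonincreasing in time. In particular, $\|F-\tilde F\|$ and $\delta$ are nonincreasing, the order given by $f\le\tilde f$, $g\ge\tilde g$ is preserved, and
\begin{equation}\label{tail}
E_A(F(t))\le E_A(F_0)+2/A\,,\qquad t\ge0\,.
\end{equation}
\end{theorem}

\begin{proof}
Let a prime denote evaluation at $v'$. The time derivative of \eqref{contr} equals
\[
-\iiint(fg'-\tilde f\tilde g')\big(\one_{f>\tilde f}-\one_{g'<\tilde g'}\big)\ud v'\ud v\ud x\,.
\]
If the second factor is $1$, the first is nonnegative, and if the second is $-1$, the first is nonpositive. This proves monotonicity and uniqueness. Comparison with the equilibria $(A\chi_1,\chi_2/A)$ and $(\chi_1/A,A\chi_2)$ gives \eqref{tail}.

If $a,b\le A$ initially, Picard iteration for \eqref{mild} preserves $0\le a,b\le A+t$ and yields a global solution. For general data, the solutions with truncated data form a Cauchy sequence in $C([0,\infty),X_1)$. Along a subsequence the exponents in \eqref{mild} converge almost everywhere, so the limit is a solution.
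\end{proof}

\subsection{Formal decay rates}
The following heuristic explains the exponents and is not used in the proofs. Place a mass $m$ of the first species in a ball of radius $\eta$, with velocities spread over a ball of radius $\eta/T$. This beam stays focused until time $T$. If it is dense, the second species is absorbed at its surface, and its interior is shielded. It then loses mass at a rate of order $\eta^2$ only, and survives until time $T$ if $m\approx T\eta^2$. Its phase space volume is $\eta^6T^{-3}\approx m^3T^{-6}$, whence
\[
\int a^p\ud\mu_1\approx m^{3-2p}\,T^{6(p-1)}\,.
\]
For $p\ge3/2$ and $m\le 1$, a bound on this integral limits the lifetime. For $p<3/2$ it allows a mass $m\approx T^{-\gamma}$ to survive until time $T$.

\section{Long time properties}\label{sec:long}

\subsection{Convergence in $L^1$}
For every solution of \eqref{nonlin}, the pair $(u,w)=(\varphi,-\psi)$ satisfies
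\begin{equation}\label{markov}
\D u=-\rho_gu+r\chi_1\rho_w\,,\qquad \D w=-rw+g\rho_u\,.
\end{equation}
For a given $g$ this is a linear system, and the choice $g=\chi_2/r$ gives the linearized problem. If $0\le g\le A\chi_2$, its evolution preserves positivity and $\iint(u+w)\ud v\ud x$, and therefore does not increase the $L^1$-norm.

\begin{lemma}\label{lem:doeblin}
Let \eqref{A1} hold, let $1/A\le r\le A$ and $\chi_2/A\le g\le A\chi_2$. There are $C_A,\lambda_A>0$, depending only on $A,\chi_1,\chi_2$, such that solutions of \eqref{markov} with $\iint(u+w)\ud v\ud x=0$ satisfy
\[
\|(u,w)(t)\|\le C_Ae^{-\lambda_At}\|(u,w)(0)\|\,.
\]
\end{lemma}

\begin{proof}
Consider first a nonnegative solution of total mass one. Below, $c>0$ depends only on $A,\chi_1,\chi_2$. The mass $m$ of $u$ satisfies $\dot m\ge-Am+(1-m)/A$, so $m(t)\ge c$ for $t\ge1$. For $t\le6$, Duhamel's formula gives
\begin{equation}\label{duh}
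w(t,x,v)\ge c\chi_2(v)\int_0^t\rho_u(s,x-v(t-s))\ud s\,,
\end{equation}
and the same inequality with $u,\chi_1,\rho_w$ in place of $w,\chi_2,\rho_u$.

Let $k^j_\tau$ be the density on $\T$ of the image of $\chi_j\ud v$ under $v\mapsto\tau v$. Since $k^j_\tau(x)\ge\tau^{-3}\chi_j(x/\tau)$ on $[0,1]^3$, the set $\{k^j_\tau\ge c\}$ has measure at least $3/4$ for small $c$ and all $\tau\in[1,3]$. Hence $k^1_\tau*k^2_{\tau'}\ge c^2/2$ for $\tau,\tau'\in[1,3]$. Integrating the two Duhamel inequalities in $v$, we obtain for $t'\in[5,6]$
\[
\rho_u(t')\ge c\int_3^4\!\int_1^2k^1_{t'-t}*k^2_{t-s}*\rho_u(s)\ud s\ud t\ge c\,,
\]
and then $w(6)\ge c\chi_2$ by \eqref{duh}.

The positive and negative parts of a datum of total mass zero have equal masses. Their lower bounds at time $6$ therefore cancel, and the norm contracts by the factor $1-c$. We repeat this on successive time intervals.
\end{proof}

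\begin{theorem}\label{thm:conv}
Let \eqref{A1} hold. For every $A\ge1$ there are $C_A,\lambda_A>0$ such that every solution satisfies
\begin{equation}\label{restart}
\delta(t+s)\le2E_A(F(t))+C_Ae^{-\lambda_As}\,,\qquad s,t\ge0\,.
\end{equation}
Consequently $\delta(t)\to0$ for all nonnegative data in $X_1$. The convergence is uniform on sets of data on which $E_A\to0$ uniformly as $A\to\infty$.
\end{theorem}

\begin{proof}
Let $\tilde F$ be the solution with datum $(\min\{f(t),A\chi_1\},\min\{g(t),A\chi_2\})$, and let $\tilde F_\infty$ be its equilibrium. By \eqref{mild}, the quotients $\tilde a,\tilde b$ lie between $e^{-A-1}$ and $A+1$ at time $1$. By comparison they stay in $[e^{-A-1},e^{A+1}]$ afterwards, and Lemma \ref{lem:doeblin} gives $\|\tilde F(s)-\tilde F_\infty\|\le C_Ae^{-\lambda_As}$ with new constants.

Contraction gives $\|F(t+s)-\tilde F(s)\|\le E_A(F(t))$. Since the equilibria are ordered, also $\|F_\infty-\tilde F_\infty\|=|M(F)-M(\tilde F)|\le E_A(F(t))$. This proves \eqref{restart}. The remaining claims follow by taking $t=0$.
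\end{proof}

We also need the bounds
\begin{equation}\label{ess}
0<\lambda_*\le\min\{r,1/r\}\,.
\end{equation}
The first follows from Lemma \ref{lem:doeblin}. For the second, take $H=(\varphi_0,0)$ with $M(H)=0$, supported in $\{|v|\le\eta\}$. On this set, Duhamel's formula shows that the first component of $e^{t\G}H$ differs from $e^{-t/r}\varphi_0(x-vt,v)$ by at most $rt\|H\|\int_{|v|\le\eta}\chi_1\ud v$ in $L^1$. Letting $\eta\to0$ gives $\lambda_*\le1/r$, and exchanging the species gives $\lambda_*\le r$.

Finally, $\Pi H:=M(H)(r^2\chi_1,-\chi_2)/(1+r^2)$ defines a projection onto stationary states of the linearized problem. It commutes with $e^{t\G}$ and satisfies $M(\Pi H)=M(H)$ and $\|\Pi H\|=|M(H)|$.

\subsection{Exponential decay for data in $X_{3/2}$}
From now on we assume \eqref{A1} and \eqref{A2}. Since $\kappa>3$, the periodized densities satisfy $k^j_\tau\le C(1+\tau^{-3})$, that is,
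\begin{equation}\label{disp}
\int_{\R^3}\chi_j(v)\one_B(x+\tau v)\ud v\le C(1+\tau^{-3})|B|\,,\qquad B\subset\T\,,\ \tau>0\,.
\end{equation}
The next lemma says that a small perturbation can shield only very few characteristics.

\begin{lemma}\label{lem:bush}
Let $T\ge1$, $\epsilon\in(0,1)$, and let $\sigma(t,x)\ge0$ satisfy $\|\sigma(t)\|_{L^1}\le\delta$ on $[0,T]$. Define
\[
\Psi(t,x):=\int_{\R^3}(\chi_1+\chi_2)(v)\min\Big\{1,\int_0^t\sigma(t-s,x-sv)\ud s\Big\}\ud v\,.
\]
Then the sets $B_t=\{x:\Psi(t,x)>\epsilon\}$, $t\le T$, and
\[
S=\Big\{(x,v):\int_0^T\Psi(t,x+vt)\ud t>\epsilon(T+8)\Big\}
\]
satisfy $|B_t|\le C_{\epsilon,T}\,\delta^{3/2}$ and $\mu_j(S)\le C_{\epsilon,T}\,\delta^3$.
\end{lemma}

\begin{proof}
Choose $R$ such that the velocities $|v|>R$ contribute at most $\epsilon/3$ to $\Psi$. For $s\le T$, the boundedness of $\chi_j$ gives
\[
\int_{|v|\le R}\chi_j(v)\sigma(t-s,x-sv)\ud v\le C_{R,T}\,\delta s^{-3}\,.
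\]
Thus the times $s\ge s_0:=C_{\epsilon,T}\delta^{1/2}$ contribute at most $\epsilon/3$ as well. The contribution of $s\le s_0$ has norm at most $2s_0\delta$ in $L^1(\T)$. Chebyshev's inequality gives the bound for $|B_t|$.

Since $\Psi\le2$, a characteristic starting in $S$ satisfies $x+vt\in B_t$ for a set of times of measure greater than $4\epsilon$. The pairs $(s,t)$ of such times with $|t-s|>\epsilon$ have measure at least $8\epsilon^2$. For each fixed pair with $|t-s|>\epsilon$, \eqref{disp} gives
\[
\mu_j\{(x,v):x+vs\in B_s,\ x+vt\in B_t\}\le C_\epsilon|B_s||B_t|\,.
\]
Integration in $s$ and $t$ gives the bound for $\mu_j(S)$.
\end{proof}

Every $F_0\in X_{3/2}$ satisfies
\begin{equation}\label{omega}
E_A(F_0)\le\omega(A)A^{-1/2}\,,\qquad\text{with $\omega$ bounded and }\lim_{A\to\infty}\omega(A)=0\,.
\end{equation}
On a bounded subset of $X_p$ with $p>3/2$, one can take $\omega(A)=CA^{3/2-p}$.

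\begin{theorem}\label{thm:exp}
Let \eqref{A1}, \eqref{A2} hold and let $0\le F_0\in X_{3/2}$ or, more generally, let \eqref{omega} hold. Then for every $0<\lambda<\lambda_*$
\begin{equation}\label{exp}
\|F(t)-F_\infty\|\le Ce^{-\lambda t}\|F_0-F_\infty\|\,,\qquad t\ge0\,,
\end{equation}
where $C$ depends only on $\lambda,r,\omega,\chi_1,\chi_2$. For $\lambda>\lambda_*$ there is no $C$ such that \eqref{exp} holds for all data with the given $r$ in an $X_\infty$-neighbourhood of $F_\infty$.
\end{theorem}

\begin{proof}
By \eqref{tail} we may enlarge $\omega$ so that \eqref{omega} holds for all $F(t)$. Fix $\lambda<\lambda'<\lambda_*$ and $T\ge1$, and put $\delta=\delta(0)$. The main step is the estimate
\begin{equation}\label{step}
\delta(T)\le C_1e^{-\lambda'T}\delta+o(\delta)\,,\qquad\text{with $C_1$ independent of $T$.}
\end{equation}
Here and below, $o(\delta)$ refers to $\delta\to0$ for fixed $T$, uniformly in $t\in[0,T]$ and in all data with the given $r$ and $\omega$.

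\emph{Step 1: two small quantities.} Define $\Psi$ as in Lemma \ref{lem:bush} with $\sigma=|\rho_\varphi|+|\rho_\psi|$. We claim that
\begin{equation}\label{small}
\begin{gathered}
\iint(|\varphi_0|+|\psi_0|)(x,v)\int_0^T\Psi(t,x+vt)\ud t\ud v\ud x=o(\delta)\,,\\
\int_0^T\!\!\int\Psi^2\ud x\ud t=o(\delta)\,.
\end{gathered}
\end{equation}
Since $\int\Psi\ud x\le2T\delta$, the second integral is at most $2\epsilon T^2\delta+C_{\epsilon,T}\delta^{3/2}$, and $\epsilon$ is arbitrary. Splitting the first integral into $S$ and its complement bounds it by
\[
\epsilon(T+8)\delta+C_{\epsilon,T}(A+r+1/r)\delta^3+2T\omega(A)A^{-1/2}\,.
\]
We choose $A=\eta\delta^{-2}$, divide by $\delta$, and let $\delta\to0$, $\eta\to0$ and $\epsilon\to0$ in this order.

\emph{Step 2: the uncollided part.} We decompose $U=U^0+U^1$, where
\[
\varphi^0=\varphi_0(x-vt,v)\,e^{-\int_0^t\rho_g}\,,\qquad\psi^0=\psi_0(x-vt,v)\,e^{-\int_0^t\rho_f}\,.
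\]
In the formula \eqref{mild} for $g$ we drop the initial datum and use $|e^{-y}-e^{-z}|\le\min\{1,|y-z|\}$ for $y,z\ge0$. This gives
\[
\rho_g(t,x)\ge\frac{1-e^{-rt}}r-T\,\Psi(t,x)\,.
\]
Along the characteristic starting at $(x,v)$ it follows that
\[
e^{-\int_0^t\rho_g}\le e^{1/r^2}e^{-t/r}+T\int_0^T\Psi(s,x+vs)\ud s\,.
\]
The analogous bound holds for the other species. By \eqref{ess} and \eqref{small},
\begin{equation}\label{U0}
\|U^0(t)\|\le C_0e^{-\lambda_*t}\delta+o(\delta)\,,\qquad C_0=C_0(r)\,.
\end{equation}

\emph{Step 3: the remainder.} By \eqref{pert},
\[
\varphi^1(t,x,v)=-r\chi_1(v)\int_0^t\rho_\psi(s,x-v(t-s))\,e^{-\int_s^t\rho_g}\ud s\,.
\]
Estimating $|\rho_\psi|$ by $\rho_g+1/r$ gives $|\varphi^1|\le(r+T)\chi_1$. We may also estimate $|\rho_\psi|$ by $\sigma$ and the exponential by one. These two bounds and their analogues for $\psi^1$ imply
\[
\rho_{|\varphi^1|}+\rho_{|\psi^1|}\le C_T\Psi\,,\qquad\sigma\le\rho_{|\varphi^0|}+\rho_{|\psi^0|}+C_T\Psi\,.
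\]
Now $U^1(0)=0$ and $\partial_tU^1=\G U^1+J+\mathcal N$, with
\[
J=-(r\chi_1\rho_{\psi^0},\,r^{-1}\chi_2\rho_{\varphi^0})\,,\qquad\mathcal N=-(\rho_\psi\varphi^1,\,\rho_\varphi\psi^1)\,.
\]
We have $\|J\|\le\max\{r,1/r\}\|U^0\|$ and, by \eqref{small},
\[
\int_0^T\|\mathcal N\|\ud t\le C_T\int_0^T\!\!\int\sigma\Psi\ud x\ud t=o(\delta)\,.
\]
Duhamel's formula, \eqref{gap} and \eqref{U0} therefore give
\[
\|(1-\Pi)U^1(T)\|\le C\delta\int_0^Te^{-\lambda'(T-s)-\lambda_*s}\ud s+o(\delta)\le\frac{Ce^{-\lambda'T}}{\lambda_*-\lambda'}\,\delta+o(\delta)\,,
\]
with $C$ independent of $T$. Since $M(U)=0$, also $\|\Pi U^1(T)\|\le\|U^0(T)\|$. This proves \eqref{step}.

\emph{Step 4: iteration.} Choose $T$ with $C_1e^{-\lambda'T}\le\frac12e^{-\lambda T}$. By \eqref{step}, there is $\delta_0>0$ such that $\delta(t)\le\delta_0$ implies $\delta(t+T)\le e^{-\lambda T}\delta(t)$. Theorem \ref{thm:conv} provides a time $t_1$, uniform in the data considered, with $\delta(t_1)\le\delta_0$. Since $\delta$ is nonincreasing, \eqref{exp} holds with $C=e^{\lambda(t_1+T)}$.

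\emph{Step 5: optimality.} Let $F_0=F_\infty+\eta H$ with $H\in X_\infty$ and $M(H)=0$. Comparison with nearby equilibria gives $U=O(\eta)$ in $X_\infty$. The quadratic terms in \eqref{pert} are then $O(\eta^2)$, so $U(t)/\eta\to e^{t\G}H$ as $\eta\to0$. Hence \eqref{exp} with a uniform constant implies \eqref{gap} for these $H$ and, by density, for all $H$ with $M(H)=0$. This forces $\lambda\le\lambda_*$.
\end{proof}

\begin{remark}\label{rem}
\upshape
(i) By \eqref{mild}, the $X_p$-norm of a solution grows at most linearly. Interpolation with \eqref{exp} shows that data in $X_p$, $p\ge3/2$, converge exponentially in $X_q$ for all $1\le q<p$. For $p>2$ this includes the norm used in \cite{NS,FPS}.

(ii) If \eqref{A2} is replaced by the assumption $(1+|v|^2)\chi_j\in L^1\cap L^\infty$ of \cite{NS}, then \eqref{exp} still holds for all nonnegative data in $X_{5/3}$, and in particular in $X_2$. Indeed, apart from the boundedness of $\chi_j$, we used \eqref{A2} only through \eqref{disp} with $\epsilon\le\tau\le T$. Splitting at $|v|=R$ now bounds the left hand side of \eqref{disp} by $C_{\epsilon,T}(R|B|+R^{-2})$, hence by $C_{\epsilon,T}|B|^{2/3}$. This gives $\mu_j(S)\le C_{\epsilon,T}\delta^{5/2}$. Since $E_A=o(A^{-2/3})$, Step 1 works with $A=\eta\delta^{-3/2}$.
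\end{remark}

\section{Rigorous rates below the critical exponent}\label{sec:slow}
For $1<p<3/2$ we write
\[
p'=\frac p{p-1}>3\,,\qquad\gamma=\frac6{p'-3}=\frac{6(p-1)}{3-2p}\,.
\]
The symbol $\lesssim$ denotes inequality up to a constant which may depend on $r$, $\chi_1$, $\chi_2$ and fixed exponents, but never on $T$.

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let \eqref{A1}, \eqref{A2} hold, let $r>0$, and let $\theta(t)>0$ tend to zero as $t\to\infty$. In each of the cases
\begin{enumerate}
\item[(a)] $F_0\in X_p$ with $1<p<3/2$, and $R(t)=t^{-\gamma}$,
\item[(b)] $F_0$ of finite entropy, and $R(t)=1/\ln t$,
\item[(c)] $F_0\in X_1$, and $R(t)=1$,
\end{enumerate}
there is a nonnegative datum of this class with $M(F_0)=r-1/r$ and
\[
\limsup_{t\to\infty}\frac{\delta(t)}{\theta(t)R(t)}=\infty\,.
\]
In case {\rm(a)} it can be chosen arbitrarily close to $F_\infty$ in $X_p$.
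\end{theorem}

\begin{proof}
Let $v_0$ be a Lebesgue point of $\chi_1$ with $\chi_1(v_0)>0$, and let $\epsilon>0$ be small. Choose times $3\le T_n\to\infty$ with $\theta(T_n)\le\epsilon4^{-n}$, and put
\[
m_n=\epsilon2^{-n}R(T_n)\,,\qquad\eta_n^2=\frac{m_n}{2C_0T_n}\,,\qquad S_n=B(x_n,\eta_n)\times B(v_0,\eta_n/T_n)\,.
\]
The constant $C_0=C_0(r,v_0,\chi_2)$ is fixed below. Since $\sum\eta_n$ is small, the centres $x_n$ can be chosen so that the sets $S_n$ are disjoint. The measure $\mu_1(S_n)$ is comparable to $m_n^3T_n^{-6}$. Thus $A_n:=m_n/\mu_1(S_n)$ is comparable to $T_n^6m_n^{-2}$, and it exceeds $4r$ for small $\epsilon$. Define
\[
f_0=\chi_1\Big(r_0+\sum_nA_n\one_{S_n}\Big)\,,\qquad g_0=\frac{\chi_2}{r_0}\,,
\]
where $r_0-1/r_0+\sum m_n=r-1/r$. As $\epsilon\to0$ we have $r_0\to r$, so we may assume $r_0\ge r/2$.

In case (a), $\sum A_n^p\mu_1(S_n)\lesssim\sum(\epsilon2^{-n})^{3-2p}$, which tends to zero with $\epsilon$. In case (b), $\sum m_n\ln A_n\lesssim\sum m_n(\ln T_n+|\ln m_n|)<\infty$. In case (c), $\sum m_n\le\epsilon$. So the datum belongs to the required class.

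Comparison with $(r_0\chi_1,\chi_2/r_0)$ gives $g\le2\chi_2/r$ for all times. Let $0\le\zeta_0\le1$ be smooth, equal to one on $B(0,2)$ and supported in $B(0,3)$. We test the equation for $g$ with $\zeta=\zeta_0((x-x_n-v_0t)/\eta_n)$ and obtain
\begin{align*}
\int_0^{T_n}\!\!\int\zeta\rho_f\rho_g\ud x\ud t
&\le\int\zeta(0)\rho_{g_0}\ud x+\int_0^{T_n}\!\!\int\Big(\zeta+|\nabla_x\zeta|\int|v-v_0|\,g\ud v\Big)\ud x\ud t\\
&\le C_0T_n\eta_n^2=\frac{m_n}2\,.
\end{align*}
This estimate defines $C_0$. The characteristics starting in $S_n$ stay in $\{\zeta=1\}$ up to time $T_n$. At that time they therefore still carry an $f$-mass of at least $m_n/2$, while the equilibrium assigns them the mass $r\mu_1(S_n)\le m_n/4$. Hence $\delta(T_n)\ge m_n/4\ge2^{n-2}\theta(T_n)R(T_n)$.
\end{proof}

\subsection{Upper bounds}
We need an entropy which is controlled by the $L^1$-distance. With $\Theta(s)=s/(1+s)$, let
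\[
W=\int\!\!\int_r^a(\Theta(s)-\Theta(r))\ud s\ud\mu_1+\int\!\!\int_{1/r}^b(\Theta(s)-\Theta(1/r))\ud s\ud\mu_2\,.
\]
Then $0\le W\le\delta$. Using $\Theta(s)+\Theta(1/s)=1$, we compute
\[
-\frac{{\rm d}W}{{\rm d}t}=\Dis:=\int q\ud\mu_1\,,\qquad q(t,x,v):=\int\chi_2'\,d(a,b')\ud v'\,,
\]
where $d(a,b):=\dfrac{(ab-1)^2}{(1+a)(1+b)}$. In particular,
\begin{equation}\label{budget}
\int_t^\infty\Dis\ud s\le\delta(t)\,.
\end{equation}
The dissipation $\Dis$ is symmetric under the exchange of the species, which replaces $r$ by $1/r$. We first show that it controls the measure of the sets where the solution is far from equilibrium.

\begin{lemma}\label{lem:poinc}
There is $\delta_0>0$ such that, for almost every $t$ with $\delta(t)\le\delta_0$,
\[
\mu_1\{a(t)>4r\}+\mu_2\{b(t)\le3/(4r)\}\lesssim\Dis(t)+\int_t^{t+2}\Dis\ud s\,.
\]
\end{lemma}

\begin{proof}
Let $y$ and $z$ be the projections of $a$ and $1/b$ onto $[r/2,2r]$, and let $\bar y=\int\chi_1y\ud v$. The projection of a number $s$ is a Lipschitz function of $\Theta(s)$, and $(\Theta(a)-\Theta(1/b))^2\le d(a,b)$. Thus $(y-z')^2\lesssim d(a,b')$, which implies
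\begin{equation}\label{micro}
\int(y-\bar y)^2\ud\mu_1+\int(z-\bar y)^2\ud\mu_2\lesssim\Dis\,.
\end{equation}
For $a\in[r/2,2r]$ we have $(1+a)(1+b)\lesssim1+|ab-1|$, so that $|ab-1|\lesssim d^{1/2}+d$. Since $\D a=\int\chi_2'(1-ab')\ud v'$, it follows that $|\D y|\lesssim q^{1/2}+q$. Because $y$ is bounded, its increment along a characteristic between the times $t$ and $s\le t+2$ satisfies
\[
|y(s)-y(t)|^2\lesssim\min\Big\{1,\Big(\int_t^sq\Big)^{1/2}+\int_t^sq\Big\}^2\lesssim\int_t^sq\,.
\]
Choose $s\in[t+1,t+2]$ with $\Dis(s)\le\int_t^{t+2}\Dis$. The last estimate and \eqref{micro}, used at the times $t$ and $s$, give
\begin{equation}\label{macro}
\int|\bar y(s,x+(s-t)v)-\bar y(t,x)|^2\ud\mu_1\lesssim\Dis(t)+\int_t^{t+2}\Dis\,.
\end{equation}

Let $B=\{x:|\bar y(t,x)-r|\ge r/8\}$ and $B'=\{x:|\bar y(s,x)-r|\ge r/16\}$. Then $|B'|\le16\delta_0/r$. For small $\delta_0$ and every $x$, \eqref{disp} shows that the velocities with $x+(s-t)v\notin B'$ have $\chi_1$-measure at least $1/2$. Hence $|B|$ is bounded by a multiple of the left hand side of \eqref{macro}. On the two sets of the lemma we have $|y-r|\ge r/3$ and $|z-r|\ge r/3$, respectively. Their parts with $x\notin B$ are therefore controlled by \eqref{micro}.
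\end{proof}

The next lemma is a long time counterpart of Lemma \ref{lem:bush}. Characteristics now wind around the torus many times, which leads to a lattice point count. The last count in its proof is a weak form of a theorem of Katznelson \cite{Kat} on singular integer matrices.

\begin{lemma}\label{lem:xray}
Fix $K\ge1$, let $T$ be large and put $\ell=\ln T$. Let $\Phi(t,x)$ be real, vanish for $t\notin[-T,2T]$, and satisfy $\|\Phi\|^2_{L^2(\R;H^{1/2}(\T))}\le\Delta\le1$. Then
\[
\mu_j\Big\{(x,v):\int_\R\Phi(t,x+vt)\ud t\ge\frac T2\Big\}\lesssim\frac{\ell^{13}\Delta^3}{T^6}+T^{-2K}\,.
\]
\end{lemma}

\begin{proof}
Let $\Phi_k(t)$, $k\in\Z^3$, be the Fourier coefficients of $\Phi$ in $x$. Then
\[
\int_\R\Phi(t,x+vt)\ud t=\sum_kh_k(k\cdot v)e^{2\pi ik\cdot x}\,,\qquad h_k(s):=\int_\R\Phi_k(t)e^{2\pi ist}\ud t\,.
\]
With $\alpha_k=\|h_k\|_{L^2(\R)}$ we have $\sum(1+|k|)\alpha_k^2\lesssim\Delta$ and $\|h_k\|_\infty^2\le3T\alpha_k^2$. By \eqref{A2}, the function $\chi_j$ and its integrals over lines and planes are bounded. Consequently, for $\nu\le3$ linearly independent vectors,
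\begin{equation}\label{wedge}
\int\chi_j\prod_{i=1}^\nu|h_{k_i}(k_i\cdot v)|^2\ud v\lesssim\frac{\alpha_{k_1}^2\cdots\alpha_{k_\nu}^2}{|k_1\wedge\dots\wedge k_\nu|}\,.
\end{equation}

\emph{Step 1: frequency localization.} The term $k=0$ is $O(T^{1/2})$, hence below $T/8$. By \eqref{wedge}, the sum over $|k|\ge T^K$ has squared $L^2(\mu_j)$-norm $O(T^{-2K})$, so it exceeds $T/8$ only on a set of measure $O(T^{-2K})$.

We partition the other frequencies into $O(\ell)$ blocks. In each block, $N\le|k|_\infty<2N$ for a dyadic $N\le T^K$, and one fixed coordinate of $k$ has a fixed sign and modulus at least $N$. Let $Y$ be the sum over one block. It suffices to prove, for each fixed $c>0$,
\begin{equation}\label{block}
\mu_j\{|Y|\ge cT/\ell\}\lesssim\ell^{12}\Delta^3T^{-6}\,.
\end{equation}
We expand $Y^3=Y_1+Y_2+Y_3$, where $Y_\nu$ collects the triples $(k_1,k_2,k_3)$ of rank $\nu$. By the choice of the block, $k=k_1+k_2+k_3$ has length comparable to $N$. The bound \eqref{wedge} and the bound for $\|h_k\|_\infty$ give
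\[
\int\chi_j\prod_{i=1}^3|h_{k_i}(k_i\cdot v)|^2\ud v\lesssim w\,\alpha_{k_1}^2\alpha_{k_2}^2\alpha_{k_3}^2\,,
\]
where, for rank $3$, $2$ and $1$ respectively,
\[
w=\frac1{|\det(k_1,k_2,k_3)|}\,,\qquad w=\frac T{\max_{i,i'}|k_i\times k_{i'}|}\,,\qquad w=\frac{T^2}N\,.
\]
Parseval's identity in $x$, the triangle inequality in $L^2(\chi_j\ud v)$ and the Cauchy-Schwarz inequality now yield
\begin{equation}\label{CS}
\|Y_\nu\|^2_{L^2(\mu_j)}\lesssim\Sigma_\nu\Big(\frac\Delta N\Big)^3\,,\qquad\Sigma_\nu:=\sup_k\sum_{\substack{k_1+k_2+k_3=k\\ \text{rank }\nu}}w\,.
\end{equation}

\emph{Step 2: counting.} We claim that
\begin{equation}\label{count}
\Sigma_3\lesssim N^3\ell\,,\qquad\Sigma_2\lesssim TN^2\ell^2\,,\qquad\Sigma_1\lesssim T^2N\,,
\end{equation}
and that there are $O(N^6\ell)$ triples of rank at most two.

The following fact will be used repeatedly. Let $n\in\Z^3$ be primitive and orthogonal to two independent integer vectors of length $O(N)$. Then $|n|\lesssim N^2$, and every plane parallel to $n^\perp$ contains $O(N^2/|n|)$ integer points of length $O(N)$. Indeed, the lattice $n^\perp\cap\Z^3$ has covolume $|n|$ and a fundamental domain of diameter $O(N)$.

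For rank three, fix $k$ and $k_1$, and write $k\times k_1=mn$ with $n$ primitive and $m\in\mathbb N$. The determinant equals $\pm m\,n\cdot k_2$. Summing over the nonzero integer values of $n\cdot k_2$, we find
\[
\sum_{k_2}w\lesssim\frac{N^2}{|n|}\,\frac\ell m=\frac{N^2\ell}{|k\times k_1|}\,.
\]
There are $O(N)$ vectors $k_1$ within distance one of $\R k$, and for each of them $|k\times k_1|\ge1$. For $1\le2^i\lesssim N$ there are $O(4^iN)$ vectors at a distance between $2^i$ and $2^{i+1}$, and for these $|k\times k_1|\gtrsim2^iN$. Thus $\sum_{k_1}|k\times k_1|^{-1}\lesssim N$, which gives the bound for $\Sigma_3$.

For rank two we may assume by symmetry that $k\times k_1\ne0$, and then $w\le2T/|k\times k_1|$. Fix the primitive normal $n\perp k$ of the plane of the triple. There are $O(N^2/|n|)$ choices of $k_2$. Write $k=m\hat k$ with $\hat k$ primitive and $m\in\mathbb N$. Then $\hat k\times k_1=in$ with an integer $0<|i|\lesssim N^2$. This integer determines $k_1$ modulo $\Z\hat k$, which leaves $O(m)$ choices. Since $|k\times k_1|=m|i||n|$, the sum of $|k\times k_1|^{-1}$ over $k_1\in n^\perp$ is $O(\ell/|n|)$. A plane contains $O(R^2)$ integer points of length at most $R\ge1$, and therefore
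\[
\Sigma_2\lesssim TN^2\ell\,\sup_k\sum_{n\perp k,\ 0<|n|\lesssim N^2}|n|^{-2}\lesssim TN^2\ell^2\,.
\]

For rank one, $k_1$ and $k_2$ lie on $\R k$. This leaves $O(N^2)$ triples and proves the bound for $\Sigma_1$. Finally, the total number of triples of rank at most two is bounded by a multiple of
\[
N^5+\sum_{0<|n|\lesssim N^2}(N^2/|n|)^3\lesssim N^6\ell\,.
\]

\emph{Step 3: conclusion.} If $N\ge T\ell^{-3}$, then \eqref{CS} and \eqref{count} give $\|Y^3\|_{L^2(\mu_j)}^2\lesssim\ell^6\Delta^3$, and \eqref{block} follows from Chebyshev's inequality. If $N<T\ell^{-3}$, we estimate the degenerate terms pointwise:
\[
|Y_1+Y_2|\lesssim T^{3/2}(N^6\ell)^{1/2}(\Delta/N)^{3/2}\lesssim T^3\ell^{-4}\,.
\]
For large $T$ this is less than $\frac12(cT/\ell)^3$. Now \eqref{block} follows from $\|Y_3\|^2_{L^2(\mu_j)}\lesssim\ell\Delta^3$.
\end{proof}

The two lemmas allow us to bound the concentrated mass by the dissipation.

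\begin{lemma}\label{lem:main}
Let $A_0=4\max\{r,1/r\}$ and $K\ge1$. There is $\delta_0>0$ with the following property. If $\delta(t_0)\le\delta_0$, $T$ is large, and $\Delta=\int_{t_0}^{t_0+2T}\Dis\ud t$, then for all $A\ge1$
\begin{equation}\label{main}
E_{A_0}(F(t_0+T))\lesssim\Delta+A\Big(\frac{\ell^{13}\Delta^3}{T^6}+T^{-2K}\Big)+E_A(F_0)+\frac1A\,.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it suffices to estimate $\int(a-4r)_+\ud\mu_1$. We measure time from $t_0$ and put $\tau=1/(4r)$. Define
\begin{gather*}
Z=\{(t,x,v):0\le t\le T+\tau,\ b\le3/(4r)\}\,,\\
\Gamma(t,x,v)=\frac1\tau\int_0^\tau\one_Z(t+s,x+sv,v)\ud s\,,\qquad\Phi=\int\chi_2\Gamma\ud v\,.
\end{gather*}
Then $0\le\Gamma\le1$. Since $\D b\le1$, we have $\Gamma=1$ wherever $0\le t\le T$ and $b\le1/(2r)$. The derivative $\tau\D\Gamma$ is the difference of two translates of $\one_Z$ along the flow. Lemma \ref{lem:poinc} therefore gives
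\[
\int_\R\int(\Gamma^2+|\D\Gamma|^2)\ud\mu_2\ud t\lesssim\Delta\,.
\]
Let a hat denote the Fourier transform in $(t,x)$, with dual variables $(s,k)$. Then
\[
|\hat\Phi(s,k)|^2\le\int\frac{\chi_2\ud v}{1+(s+k\cdot v)^2}\ \int\big(1+(s+k\cdot v)^2\big)|\hat\Gamma|^2\chi_2\ud v\,,
\]
and the first factor is $O(1/(1+|k|))$ by \eqref{A2}. This is the classical averaging argument \cite{GLPS}, and it shows that $\|\Phi\|^2_{L^2(\R;H^{1/2})}\lesssim\Delta$. By \eqref{budget} we have $\Delta\le\delta_0$, so Lemma \ref{lem:xray} applies for small $\delta_0$. The set $S=\{(x,v):\int_\R\Phi(t,x+vt)\ud t\ge T/2\}$ thus satisfies
\[
\mu_1(S)\lesssim\ell^{13}\Delta^3T^{-6}+T^{-2K}\,.
\]

If $a\ge4r$ and $b>1/(2r)$, then $ab\ge2$ and $d(a,b)\ge\frac14ab\,\Theta(a)\Theta(b)\gtrsim a$. Consequently
\begin{equation}\label{absorb}
q\gtrsim a(1-\Phi)\qquad\text{wherever }a\ge4r\text{ and }0\le t\le T\,.
\end{equation}
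On the characteristic starting at $(x,v)$, let $e(t)=(a(t,x+vt,v)-4r)_+$, and let $n(x,v)$ be the measure of the set of $t\in[0,T]$ with $e(t)>0$. Lemma \ref{lem:poinc} gives $\int n\ud\mu_1\lesssim\Delta$, and $\D a\le1$ gives $e(t)\ge e(T)-n$. So either $e(T)\le2n$, or $e(t)\ge e(T)/2>0$ on all of $[0,T]$. In the second case, and if $(x,v)\notin S$, \eqref{absorb} implies $\int_0^Tq\ud t\gtrsim Te(T)$ along the characteristic. Altogether,
\[
\int_{S^c}e(T)\ud\mu_1\lesssim\Delta\,.
\]
By \eqref{tail}, the integral over $S$ is at most $A\mu_1(S)+E_A(F_0)+2/A$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let \eqref{A1}, \eqref{A2} hold and let $F_0\ge0$. If $F_0\in X_p$ with $1<p<3/2$, then
\[
\|F(t)-F_\infty\|\le C\Big(\frac{\ln^4t}t\Big)^{\gamma}\,,\qquad t\ge2\,.
\]
If $F_0$ has finite entropy, then $\|F(t)-F_\infty\|\le C/\ln t$ for $t\ge2$. The constants depend on the datum only through bounds for its $X_p$-norm or its entropy, and through $r$.
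\end{theorem}

\begin{proof}
In this proof constants may also depend on these bounds. By Theorem \ref{thm:conv} there is $t_1$ with $\delta(t_1)\le\delta_0$. We first deduce from \eqref{main} that, for $t_0\ge t_1$ and large $T$,
\begin{equation}\label{xi}
E_{A_0}(F(t_0+T))\lesssim\Delta+\xi(T)\,,
\end{equation}
where $\xi(T)=(\ell^{13/6}/T)^\gamma$ in the first case and $\xi(T)=1/\ell$ in the second.

In the first case, $E_A(F_0)+1/A\lesssim A^{1-p}$. Choose $K\ge1$ with $2K/p'\ge\gamma$. Optimizing \eqref{main} in $A$ gives the bound
\[
\Delta+\Delta^{3/p'}(\ell^{13}T^{-6})^{1/p'}+T^{-\gamma}\,.
\]
By Young's inequality, the middle term is at most $\Delta+(\ell^{13}T^{-6})^{1/(p'-3)}=\Delta+\xi(T)$. In the second case, $E_A(F_0)\lesssim1/\ln A$, and we take $A=T$ and $K=1$.

Now divide $[t_0,t_0+2nT]$ into $n$ intervals of length $2T$. By \eqref{budget}, the dissipation integral over one of them is at most $\delta(t_0)/n$. We apply \eqref{xi} to this interval, and then \eqref{restart} at its midpoint with $A=A_0$ and $s=T$. Since $\delta$ is nonincreasing,
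\[
\delta(t_0+2nT)\le\frac Cn\,\delta(t_0)+C\xi(T)\,,
\]
with $C$ independent of $n$, $t_0$ and $T$. Fix $n\ge2C$. After $m$ iterations we obtain
\[
\delta(t_1+2nmT)\le2^{-m}\delta_0+2C\xi(T)\,.
\]
For large $t$, take $m=\lceil c\ln t\rceil$ and $T=(t-t_1)/(2nm)$, where $c=\gamma/\ln2$ in the first case and $c=1$ in the second. This gives $\delta(t)\lesssim(\ln^{19/6}t/t)^\gamma$ and $\delta(t)\lesssim1/\ln t$, respectively. Bounded times are covered by $\delta(t)\le\delta(0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLR1} M. Bessemoulin-Chatard, T. Laidin, T. Rey, Discrete hypocoercivity for a nonlinear kinetic reaction model, arXiv:2403.04699.
\bibitem{BLR2} M. Bessemoulin-Chatard, T. Laidin, T. Rey, Discrete $H$-theorem for a finite volume discretization of a nonlinear kinetic system: application to hypocoercivity, arXiv:2511.13323.
\bibitem{Bou} J. Bourgain, Besicovitch type maximal operators and applications to Fourier analysis, \emph{Geom. Funct. Anal.} 1 (1991), 147--187.
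\bibitem{CCEY} J. A. Ca\~nizo, C. Cao, J. Evans, H. Yolda\c s, Hypocoercivity of linear kinetic equations via Harris's theorem, \emph{Kinet. Relat. Models} 13 (2020), 97--128.
\bibitem{CKS} J. A. Carrillo, D. Koo, S. Song, Conditional hypocoercivity for nonlinear kinetic Fokker--Planck equations, arXiv:2607.26616.
\bibitem{CP} F. Castella, B. Perthame, Estimations de Strichartz pour les \'equations de transport cin\'etique, \emph{C. R. Acad. Sci. Paris S\'er. I} 322 (1996), 535--540.
\bibitem{CHKO} M. Chipot, D. Hilhorst, D. Kinderlehrer, M. Olech, Contraction in $L^1$ and large time behavior for a system arising in chemical reactions and molecular motors, arXiv:0808.0250.
\bibitem{CT} M. G. Crandall, L. Tartar, Some relations between nonexpansive and order preserving mappings, \emph{Proc. Amer. Math. Soc.} 78 (1980), 385--390.
\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} 367 (2015), 3807--3828.
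\bibitem{FPS} G. Favre, M. Pirner, C. Schmeiser, Hypocoercivity and reaction-diffusion limit for a nonlinear generation-recombination model, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2012.15622.
\bibitem{GL} P. Germain, M. Latocca, Strichartz estimates for the Liouville equation on Euclidean tori and applications to Kakeya, arXiv:2606.29993.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.
\bibitem{Kat} Y. R. Katznelson, Singular matrices and a uniform bound for congruence groups of $SL_n(\Z)$, \emph{Duke Math. J.} 69 (1993), 121--136.
\bibitem{MN} C. Mouhot, L. Neumann, Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus, \emph{Nonlinearity} 19 (2006), 969--998.
\bibitem{NS} L. Neumann, C. Schmeiser, A kinetic reaction model: decay to equilibrium and macroscopic limit, \emph{Kinet. Relat. Models} 9 (2016), 571--585.
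\bibitem{PT} M. Pirner, G. Toshpulatov, Hypocoercivity for the non-linear semiconductor Boltzmann equation, arXiv:2411.11023.
\bibitem{Vid} I. Vidav, Spectra of perturbed semigroups with applications to transport theory, \emph{J. Math. Anal. Appl.} 30 (1970), 264--279.
\end{thebibliography}

\end{document}
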